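\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\pf}{\noindent{\sl Proof}. \ }
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vr}{\varrho}
\newcommand{\vp}{\varphi}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\title{Exponentially accurate characterization of the electric field between two adjacent perfect conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
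\maketitle

\begin{abstract}
The electric field between two perfect conductors at a small distance $\ep$ is known to be the sum of a singular term and a remainder which is bounded or of finite order. We determine how accurate such a description can be. For conductors in $\R^d$, $d\ge2$, which are real analytic near a nondegenerate contact, we derive an asymptotic formula whose error in the narrow region is $e^{-\Phi}$ up to a power of $\Phi$. Here $\Phi$ is a weighted distance determined by $\ep$ and the curvatures. For two unit balls it equals $\pi^2/(2\sqrt\ep)$ on the shortest segment between them. We show that the exponent $\Phi$ is optimal along the whole narrow region. We also expand the potential difference, and the field in the whole exterior, with exponentially small errors.
\end{abstract}

\noindent{\footnotesize{\bf Mathematics subject classification (MSC2020): 35J25, 35C20, 78A30}}

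\section{Introduction and statement of results}

Suppose that two perfect conductors $D_1,D_2\subset\R^d$, $d\ge2$, lie at distance $\ep$ in a background potential $H$, which is an entire harmonic function. The potential in $\Omega_\ep=\R^d\setminus\overline{D_1\cup D_2}$ satisfies
\beq\label{eq}
\begin{cases}
\Delta u=0 &\text{in }\Omega_\ep,\\
u=C_j\ (\text{constant}) &\text{on }\p D_j,\ j=1,2,\\
\int_{\p D_j}\p_\nu u=0, & j=1,2,\\
u(x)-H(x)=O(|x|^{1-d}) &\text{as }|x|\to\infty.
\end{cases}
\eeq
We write $U=C_2-C_1$ for the potential difference. Generically $|\nabla u|$ grows like $\ep^{-1/2}$ if $d=2$ \cite{AKL,Y} and like $(\ep|\log\ep|)^{-1}$ if $d=3$ \cite{BLY,LY}.

Kang, Lim and Yun \cite{KLY} identified the singular term for two equal balls in $\R^3$. Let the radius be $1$, let $\mathbf n$ be the direction of the axis and let $\rho$ be the distance to it. They proved that
\beq\label{old}
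\nabla u=\frac{C_H^\ep}{|\log\ep|(\ep+\rho^2)}\big(\mathbf n+O(|\log\ep|^{-1})\big)+O(1)\quad\text{for }\rho\le|\log\ep|^{-2},
\eeq
where $C_H^\ep$ is an explicit series which converges to a constant $C_H$ as $\ep\to0$. Unequal radii were treated in \cite{LYu,LWX}, and the formula of Lim and Yu \cite{LYu} has a bounded remainder in the whole exterior. Formulas for general convex inclusions were obtained in \cite{LLY,L}.

Three further results are close to ours. Expansions of the Dirichlet problem in thin ligaments to arbitrary finite order go back to Maz'ya, Nazarov and Plamenevskii \cite{MNP}. Recently B.~Li, H.~Li, Y.~Li and Zhang \cite{LLLZ} (see also \cite{DLTZ}) used the functions $W_K$ defined below to approximate the singular part of $\nabla u$ for $d=2,3$. Their error is $O((\ep+\rho^2)^K)$ for each fixed $K$, with a constant depending on $K$. Finally, the regular part of $\nabla u$ is $O(\exp(-c/\sqrt{\ep+\rho^2}))$ in the narrow region for some unspecified $c>0$ \cite{LLBY} (see also \cite{KLeeY}).

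Our aim is to derive a formula for $\nabla u$ with an exponentially small error, and to find the best possible exponent.

We first describe the geometry. Put $n=d-1$ and $x=(x',x_d)$. Let $D_1$ and $D_2^0$ be bounded domains with $C^\infty$ boundaries whose closures meet only at $0$, and assume that $\Omega_0=\R^d\setminus\overline{D_1\cup D_2^0}$ is connected. Near $0$ let $D_1=\{x_d<f_1(x')\}$ and $D_2^0=\{x_d>f_2(x')\}$, where $f_1,f_2$ are \emph{real analytic}, vanish at $0$ together with their gradients, and satisfy
$$
\delta_0:=f_2-f_1=Q(x')+O(|x'|^3),\qquad Q(x')=\sum_{i=1}^n\lambda_ix_i^2,\quad\lambda_i>0 .
$$
Let $D_2=D_2^0+\ep e_d$ and $\lambda=\max_i\lambda_i$. We fix $R_0$ such that the inclusions lie in $\{|x|<R_0/2\}$, and put $\|H\|=\sup_{|x|\le3R_0}|H|$.

In the narrow region $G_r=\{|x'|<r,\ f_1<x_d<\ep+f_2\}$ we use the coordinates $(x',t)$, where
$$
t=\frac{x_d-f_1(x')}{\delta(x')}\in(0,1),\qquad \delta=\ep+\delta_0 .
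$$
Let $b=\nabla f_1+t\nabla\delta_0$, and let $\nabla'$, $\Delta'$, $\dv'$ act on $x'$ at fixed $t$. Then $\delta^2\Delta=\p_t^2+P$, where
\beq\label{P}
P=\delta^2\Delta'-2\delta\, b\cdot\nabla'\p_t+(b\cdot b)\p_t^2+(2b\cdot\nabla\delta_0-\delta\dv' b)\p_t .
\eeq
Define $w_0=t$ and
\beq\label{wk}
\p_t^2w_k=-Pw_{k-1},\quad w_k|_{t=0}=w_k|_{t=1}=0\quad(k\ge1),\qquad W_K=\sum_{k=0}^Kw_k .
\eeq
Each $w_k$ is a polynomial in $t$, $\ep$ and the derivatives of $f_1,f_2$. For instance,
$$
w_1=t(1-t)\Big(\nabla f_1\cdot\nabla\delta-\tfrac12\delta\Delta f_1+\tfrac{1+t}{6}\big(2|\nabla\delta|^2-\delta\Delta\delta\big)\Big).
$$
Finally, let
\beq\label{Phi}
\Phi_\ep(x')=\inf_\Gamma\int_\Gamma\frac{\pi\,|dy|}{\ep+Q(y)},\qquad\Theta=\frac{\pi^2}{2\sqrt\lambda},
\eeq
where $\Gamma$ runs over all curves in $\R^n$ from $x'$ to infinity. We shall see that $\Phi_\ep(x')$ is comparable to $(\ep+|x'|^2)^{-1/2}$ and that $\Phi_\ep\le\Phi_\ep(0)=\Theta/\sqrt\ep$.

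Our main theorem reads as follows. We write $[\,\cdot\,]$ for the integer part.

\begin{thm}\label{main}
There is $r_0>0$ with the following property. For every $j\ge1$ there are constants $C$ and $\kappa$, independent of $\ep$ and $H$, such that for all small $\ep$ and all $x\in\overline{G_{r_0}}$,
\beq\label{asymp}
\big|\nabla^ju(x)-U\,\nabla^jW_K(x)\big|\le C\|H\|\,\Phi_\ep(x')^{\kappa}\,e^{-\Phi_\ep(x')},\qquad K=\big[\tfrac12\Phi_\ep(x')\big].
\eeq
The index $K$ is held fixed in the differentiation.
\end{thm}

For two unit balls we have
$$
\Phi_\ep(x')=\frac{\pi}{\sqrt\ep}\arctan\frac{\sqrt\ep}{|x'|},
$$
and for $d=3$ the number $U$ is given exactly by the series in \cite{KLY}. The term $U\nabla w_0$ then reproduces \eqref{old}. In the region where \eqref{old} holds, the error in \eqref{asymp} is smaller than every power of $\ep$. On the shortest segment, where the field is strongest, it is $O(\ep^{-\kappa/2}e^{-\pi^2/(2\sqrt\ep)})$.

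The next theorem shows that the exponent in \eqref{asymp} cannot be improved over any point $x'$ near $0$.

\begin{thm}\label{sharp}
There are harmonic polynomials $H_0,H_1$, numbers $s_\ep\to0$ and positive constants $c,\kappa,r_1$ such that, for small $\ep$, the solution with $H=H_0+s_\ep H_1$ satisfies $U=0$ and
$$
|\nabla u(x)|\ge c\,\Phi_\ep(x')^{-\kappa}e^{-\Phi_\ep(x')}
$$
at every point of the upper and lower boundaries of $G_{r_1}$.
\end{thm}

Since $U=0$ here, replacing $W_K$ by any other function would not reduce the error. Analyticity is also essential: the approximation by $W_K$ loses its exponential accuracy for $C^\infty$ boundaries (Remark \ref{smooth}).

It remains to describe $U$, and the field outside the narrow region. Put
$$
\ell(\ep)=\ep^{(d-3)/2}|\log\ep|\quad(d\text{ odd}),\qquad\ell(\ep)=\ep^{(d-3)/2}\quad(d\text{ even}).
$$
In Section \ref{sec:sing} we construct diffeomorphisms $\Psi_\ep$ from a fixed manifold $\widehat\Omega$ onto $\Omega_\ep$. In the narrow region they are given by $(x',t)\mapsto(x',f_1+t\delta)$.

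\begin{thm}\label{main2}
There are numbers $A_k,B_k,M_k$ and functions $v_k,g_k$, smooth on $\widehat\Omega$ up to the boundary and all independent of $\ep$, such that the following hold for every $\eta\in(0,1)$ and small $\ep$. Only $M_k$ and $g_k$ depend on $H$, and they do so linearly.
\begin{itemize}
\item[\rm(i)] With $N=[\Theta/(2\sqrt\ep)]$,
\beq\label{U}
U=\frac{\sum_{k<N}M_k\ep^k}{\sum_{k<N}(A_k\ell(\ep)+B_k)\ep^k}+O\big(\|H\|e^{-(1-\eta)\Theta/\sqrt\ep}\big).
\eeq
If $U$ is replaced by this quotient in \eqref{asymp}, the error is $O(\|H\|e^{-(1-\eta)\Phi_\ep(x')})$.
\item[\rm(ii)] With $N=[\Theta/(4\sqrt\ep)]$, for every $j\ge1$ and $R>0$,
$$
\nabla^ju=\nabla^j\sum_{k<N}\ep^k\,(Uv_k+g_k)\circ\Psi_\ep^{-1}+O\big(\|H\|e^{-(1-\eta)\Theta/(2\sqrt\ep)}\big)
$$
uniformly in $\Omega_\ep\cap\{|x|<R\}$.
\end{itemize}
\end{thm}

For $d=3$ one has $A_0=\pi/\sqrt{\lambda_1\lambda_2}$, and for unit balls $M_0=\pi C_H$. We do not determine the best power $\kappa$ in \eqref{asymp}, and we do not claim that the exponents in Theorem \ref{main2} are optimal.

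The main difficulty is to bound $w_k$ sharply when $k$ is as large as $\Phi_\ep/2$. We majorize the recursion \eqref{wk} by the powers of a scalar elliptic operator with nonnegative Taylor coefficients. The Borel transform of the majorant series solves a wave equation, and by positivity its radius of convergence is bounded below by a \emph{real} travel time, which is essentially $\Phi_\ep$. The same distance governs a weighted energy estimate of the type introduced by Agmon \cite{A}. We prove that estimate for complex $\ep$ as well, and this leads to Theorem \ref{main2}. For error estimates of a related expansion, the lubrication series for Stokes flow, see \cite{W}.

Section \ref{sec:sing} introduces the singular function, and Section \ref{sec:seq} contains the estimates of $\Phi_\ep$ and $w_k$. We derive the asymptotics of the singular function in Section \ref{sec:asymp} and study its dependence on $\ep$ in Section \ref{sec:dep}. The three theorems are proved in Section \ref{sec:proof}.

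\section{Singular functions on general inclusions}\label{sec:sing}

By linearity we assume $\|H\|\le1$. The constants $C,c>0$ never depend on $\ep$, on the small parameter $\sigma$ used below, on $k$ or on the point. The number $r_0$ is fixed and small. In particular, the Taylor series of $f_1,f_2$ converge in the polydisc of radius $5r_0$. We fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$.

Choose a smooth function $\theta$ on $\overline{\Omega_0}\setminus\{0\}$ which vanishes for $|x|\ge3R_0/4$, equals $0$ on $\p D_1$ and $1$ on $\p D_2^0$, and equals $(x_d-f_1)/\delta_0$ in the narrow region $|x'|<4r_0$. For small $\ep$ the map $\Psi_\ep(x)=x+\ep\theta(x)e_d$ is a diffeomorphism of $\Omega_0$ onto $\Omega_\ep$ minus the shortest segment, and it preserves $x'$ and $t$. Let $\widehat\Omega$ be obtained by gluing the cylinder $\{|x'|<4r_0\}\times(0,1)$ to $\Omega_0$ by means of the coordinates $(x',t)$. Then $\Psi_\ep$ identifies $\widehat\Omega$ with $\Omega_\ep$ for every small $\ep>0$, and we regard all functions as defined on $\widehat\Omega$. Conditions on $x'$ or on $\delta_0(x')$ always refer to the cylinder.

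In the cylinder, the form $a_\ep(\psi_1,\psi_2)=\int_{\Omega_\ep}\nabla\psi_1\cdot\nabla\psi_2$ has the density
\beq\label{density}
\delta\,\nabla'\psi_1\cdot\nabla'\psi_2+\delta^{-1}\p_t\psi_1\p_t\psi_2
-b\cdot(\p_t\psi_1\nabla'\psi_2+\p_t\psi_2\nabla'\psi_1)+\delta^{-1}(b\cdot b)\p_t\psi_1\p_t\psi_2
\eeq
with respect to $dx'dt$. Outside any fixed neighborhood of $\{x'=0\}$ its coefficients are holomorphic in $\ep$ and differ from those of $a_0$ by $O(|\ep|)$. They do not depend on $\ep$ for $|x|\ge R_0$. So $a_\ep$ is defined, as a symmetric bilinear form, also for small complex $\ep$, wherever $\delta\ne0$. If $\psi$ is supported in such a part of the cylinder and vanishes at $t=0,1$, then
\beq\label{green}
a_\ep(f,\psi)=-\int\delta^{-1}\psi\,(\p_t^2+P)f\,dx'dt .
\eeq

Let $V$ be the space of functions with finite Dirichlet integral which vanish on $\p\widehat\Omega$. No decay at infinity is imposed. For small $\sigma>0$ it is a Hilbert space with the norm $\|\psi\|_\sigma=a_\sigma(\psi,\bar\psi)^{1/2}$. Put
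$$
\chi_\infty=\chi(|x|/R_0-1),\qquad F=\Delta(\chi_\infty H).
$$
Then $F$ is bounded, is supported in $\{R_0\le|x|\le2R_0\}$, and has integral zero. Define $v\in\theta+V$ and $p\in V$ by
\beq\label{vp}
a_\ep(v,\psi)=0,\qquad a_\ep(p,\psi)=\int F\psi\qquad\text{for all }\psi\in V .
\eeq
The function $v$ is the singular function of \cite{Y,KLY}, normalized to equal $0$ on $\p D_1$ and $1$ on $\p D_2$. The following decomposition is a form of the one used there.

\begin{lem}\label{lem:dec}
Let $E=a_\ep(v,v)$ and $M=\int Fv$. Then
\beq\label{dec}
u=C_1+Uv+p+\chi_\infty H,\qquad U=M/E .
\eeq
Moreover $E\ge c$ and $|U|\le C$.
\end{lem}
\pf
The function $\tilde u=u-C_1-\chi_\infty H$ satisfies $-\Delta\tilde u=F$ and $\nabla\tilde u=O(|x|^{-d})$, and it has zero flux through each $\p D_j$. Hence $a_\ep(\tilde u,\psi)=\int F\psi$ for $\psi\in V$ and for $\psi=v$. Since $\tilde u-Uv\in V$, we get $\tilde u-Uv=p$, and then $UE=M$. We have $E\ge c$ because $v$ rises from $0$ to $1$ across $\{r_0<|x'|<2r_0\}$. Since $\int F=0$, the Poincar\'e inequality on $\{R_0<|x|<2R_0\}$ gives $|M|\le C\sqrt E$.
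\qed

\section{Properties of the function $\Phi$ and the sequence $w_k$}\label{sec:seq}

Let $\sigma>0$ be small. It will serve as an upper bound for $|\ep|$. We write
$$
\Phi=\Phi_\sigma,\qquad\vr=(\sigma+|x'|^2)^{1/2}.
$$

\begin{lem}\label{lem:Phi}
\begin{itemize}
\item[\rm(i)] We have $c/\vr\le\Phi\le C/\vr$, $\Phi\le\Phi(0)=\Theta/\sqrt\sigma$, and
\beq\label{arctan}
\Phi(x')\ge\frac{\pi}{\sqrt{\lambda\sigma}}\arctan\sqrt{\frac{\sigma}{Q(x')}},
\eeq
with equality if $Q(x')=\lambda|x'|^2$.
\item[\rm(ii)] $\Phi$ is Lipschitz, $|\nabla\Phi|=\pi/(\sigma+Q)$ a.e., and $\Delta\Phi\le C\vr^{-3}$ in the sense of distributions.
\end{itemize}
\end{lem}
\pf
Since $|\nabla\sqrt Q|\le\sqrt\lambda$, every curve in \eqref{Phi} has weighted length at least $\pi\lambda^{-1/2}\int_{\sqrt{Q(x')}}^\infty(\sigma+s^2)^{-1}ds$. This is \eqref{arctan}. Radial rays give the case of equality and the bound $\Phi\le C/\vr$.

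The function $\Phi$ is even in each variable, so assume $x_i\ge0$ for all $i$. Replacing the components $\Gamma_i$ of a curve by $\max(|\Gamma_i|,x_i)$ does not increase its weighted length. This shows that $\Phi(x')\le\Phi(0)$. It also shows that in computing $\Phi(x')$ we may restrict to curves on which $|y|\ge|x'|$. On such a curve, for small $z\in\R^n$,
$$
\frac1{\sigma+Q(y+z)}+\frac1{\sigma+Q(y-z)}\le\frac{2+C|z|^2\vr(x')^{-2}}{\sigma+Q(y)} .
$$
Translating the curve by $\pm z$ gives $\Phi(x'+z)+\Phi(x'-z)-2\Phi(x')\le C\vr^{-3}|z|^2$, and the bound for $\Delta\Phi$ follows. The formula for $|\nabla\Phi|$ is the eikonal equation of a distance function.
\qed

We may thus assume that $\Phi\ge10$ for $|x'|\le4r_0$. For $x'\in\C^n$ put $x^\sharp=(|x_1|,\dots,|x_n|)$ and $\Phi(x')=\Phi(x^\sharp)$. The functions $w_k$ are holomorphic in $(x',\ep)$, since \eqref{P} contains no negative power of $\delta$. The following estimate is the key to all our results.

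\begin{prop}\label{key}
For every $\alpha$ and $j$ there is $C$ such that
\beq\label{keyest}
|\p_{x'}^\alpha\p_t^jw_k|\le C\vr^{-C}e^{-2k}
\eeq
whenever $\ep\in\C$, $|\ep|\le\sigma$, $x'\in\C^n$, $|x'|\le3r_0$, $0\le t\le1$ and $1\le k\le\frac12\Phi(x')+1$.
\end{prop}

We use two classical facts. The first is Pringsheim's theorem: a power series with nonnegative coefficients and finite radius of convergence $R$ is singular at the point $R$. The second is the propagation of analytic singularities \cite{H1}, \cite[Section 8.6]{H2}. Suppose that a differential operator has real analytic coefficients and a real principal symbol whose gradient in the dual variable does not vanish on the characteristic set. Then the analytic wave front set of a solution of the homogeneous equation lies in the characteristic set and is invariant under the bicharacteristic flow.

In this section and the next we also use, for parameters $\Lambda_0>\kappa>0$, the function
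\beq\label{omega}
\omega(s)=\int_{\Lambda_0}^{\max(s,\Lambda_0)}\Big(1-\frac\kappa r\Big)dr .
\eeq
For $s\ge1$ it satisfies $\omega(s)=s-\kappa\log s+O(1)$ and $0\le\omega(s)\le s$.

\medskip
\noindent{\sl Proof of Proposition \ref{key}}. \emph{Step 1: a majorant.}
Give $Y=H^2(0,1)\cap H_0^1(0,1)$ the norm $\|w\|_Y=\|w''\|_{L^2}$. Then
$$
\|w\|_{L^2}\le\pi^{-2}\|w\|_Y,\qquad\|w'\|_{L^2}\le\pi^{-1}\|w\|_Y .
$$
Let $f_1^*,f_2^*,\delta_0^*$ be obtained from $f_1,f_2,\delta_0$ by replacing the Taylor coefficients at $0$ by their absolute values. Put $f^*=f_1^*+f_2^*$, $\delta^*=\sigma+\delta_0^*$, and
$$
L=\pi^{-2}(\delta^*)^2\Delta+2\delta^*\nabla f^*\cdot\nabla+3|\nabla f^*|^2+\delta^*\Delta f^* .
$$
The series $\delta$ is majorized by $\delta^*$. The $i$-th components of $b=(1-t)\nabla f_1+t\nabla f_2$ and of $\nabla\delta_0$ are majorized by $\p_if^*$. By \eqref{P}, \eqref{wk} and induction on $k\ge1$, the $Y$-norm of each Taylor coefficient of $w_k$ in $x'$ is at most the corresponding coefficient of $L^k1$. Therefore
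\beq\label{major}
\|\p^\alpha_{x'}w_k(x',\cdot)\|_Y\le(\p^\alpha L^k1)(x^\sharp).
\eeq

\emph{Step 2: a wave equation.}
Since $\lambda_i>0$, we have $\delta_0^*=Q+O(|y|^3)$. So on the real ball $|y|\le4r_0$ the function $\delta^*$ is comparable to $\vr^2$, and
$$
|\nabla\Phi|\le\Big(1+\frac{C_0}\Phi\Big)\frac{\pi}{\delta^*}
$$
for some $C_0$. Let $\vp=\omega(\Phi)$ with $\kappa=C_0$, and with $\Lambda_0$ so large that $\vp=0$ for $|y|\ge r_0$. Then
\beq\label{speed}
|\nabla\vp|\le\pi/\delta^* .
\eeq
Extend $L$ from $|y|\le3r_0$ to a smooth elliptic operator on $\R^n$ which equals $\Delta$ outside a compact set. Let $Z(\tau,y)$ be the smooth solution of
$$
\p_\tau^2Z=LZ,\qquad Z|_{\tau=0}=1,\quad\p_\tau Z|_{\tau=0}=0 .
$$
We study $Z$ in the region $\mathcal C=\{0\le\tau<\vp(y)\}$, where $\vr\le C/(1+\tau)$.

A derivative of order $i$ of a coefficient of $\p^\alpha$ in $L$ is $O(\vr^{2+|\alpha|-i})$. Fix $J$ and let $\bZ=(\vr^{|\alpha|}\p^\alpha Z)_{|\alpha|\le J}$. Differentiating the equation gives
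$$
\big|\p_\tau^2\bZ-\pi^{-2}\dv\big((\delta^*)^2\nabla\bZ\big)\big|\le C\big(\vr^3|\nabla\bZ|+\vr^2|\bZ|\big).
$$
Hence the density $\mathcal E=|\p_\tau\bZ|^2+\pi^{-2}(\delta^*)^2|\nabla\bZ|^2+(1+\tau)^{-2}|\bZ|^2$ satisfies
$$
\p_\tau\mathcal E-2\pi^{-2}\dv\big((\delta^*)^2\p_\tau\bZ\cdot\nabla\bZ\big)\le\frac{C}{1+\tau}\,\mathcal E\quad\text{in }\mathcal C .
$$
Multiply by $\chi(\vp-\tau)$ and integrate in $y$. By \eqref{speed}, the terms containing $\chi'$ have the favorable sign. Gronwall's inequality yields
$$
\int\chi(\vp-\tau)\,\mathcal E\,dy\le C(1+\tau)^C .
$$
Now let $y_0=x^\sharp$, suppose that $\vp(y_0)\ge3$, and put $\tau_0=\vp(y_0)-2$. Then $\chi(\vp-\tau_0)=1$ on the ball of radius $c\vr(y_0)^2$ about $y_0$. For large $J$, the Sobolev inequality on that ball gives
\beq\label{Zbound}
|\p^\alpha Z(\tau_0,y_0)|\le C\vr(y_0)^{-C}.
\eeq

\emph{Step 3: positivity.}
By the Cauchy--Kovalevskaya theorem and local uniqueness, $Z$ is real analytic near $\{\tau=0,\ |y|\le r_0\}$. The projection of a null bicharacteristic satisfies $|dy/d\tau|=\delta^*/\pi$. By \eqref{speed}, if it is followed backwards from a point of $\mathcal C$, it stays in $\mathcal C$ until $\tau=0$. Propagation of analytic singularities shows that $Z$ is real analytic near every point of $\mathcal C$.

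In particular $\tau\mapsto\p^\alpha Z(\tau,y_0)$ is real analytic on $[0,\tau_0]$. Its Taylor series at $0$ is
$$
\sum_{k\ge0}\frac{\tau^{2k}}{(2k)!}(\p^\alpha L^k1)(y_0),
$$
and the coefficients are nonnegative. By Pringsheim's theorem the series converges at $\tau_0$, and its sum is $\p^\alpha Z(\tau_0,y_0)$. So \eqref{major} and \eqref{Zbound} give
$$
\|\p^\alpha_{x'}w_k(x',\cdot)\|_Y\le C\vr^{-C}(2k)!\,\tau_0^{-2k}.
$$
We have $\tau_0\ge\Phi-\kappa\log\Phi-C$. If $\Phi$ is large and $2k\le\Phi+2$, Stirling's formula gives
$$
(2k)!\,\tau_0^{-2k}\le C\sqrt\Phi\,e^{-2k}\Big(\frac{\Phi+2}{\tau_0}\Big)^{\Phi+2}\le C\Phi^Ce^{-2k}.
$$
The operator $P$ does not raise the degree in $t$, so $w_k$ has degree at most $2k+1$. By Markov's inequality, passing from the $Y$-norm to the maximum of $\p_t^j$ costs only a power of $k$. This proves \eqref{keyest} where $\Phi$ exceeds a fixed constant. Elsewhere only finitely many $k$ occur, and \eqref{keyest} is trivial.
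\qed

\section{Asymptotic behavior of the singular function}\label{sec:asymp}

For $\Lambda\ge2$ we write $O^*(e^{-\Lambda})$ for a quantity bounded by $C\Lambda^Ce^{-\Lambda}$. The goal of this section is the following proposition.

\begin{prop}\label{mainprop}
Let $j\ge0$, $x\in\overline{G_{r_0}}$ and $K=[\frac12\Phi_\ep(x')]$. Then
$$
|\nabla^j(v-W_K)(x)|+|\nabla^jp(x)|=O^*\big(e^{-\Phi_\ep(x')}\big).
$$
\end{prop}

We prove it by means of two lemmas, stated in the generality needed in Section \ref{sec:dep}. Let $\Lambda$ be either $\Phi_\sigma$ or $\min(\Phi_\sigma,\mu/\sqrt\sigma)$ with a fixed $\mu>0$. In both cases
$$
c/\vr\le\Lambda\le C/\vr,\qquad|\nabla\Lambda|\le\pi/(\sigma+Q).
$$
Let $\widetilde\Lambda(x')$ be the average of $\Lambda$ against a standard mollifier centered at $x'$ with radius $c\vr(x')^2$. For small $c$ we have $|\widetilde\Lambda-\Lambda|\le1$, and each derivative of $\widetilde\Lambda$ is bounded by a power of $\Lambda$. Define
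\beq\label{T}
T=\theta+\chi\Big(3-\frac{|x'|}{r_0}\Big)\sum_{k\ge1}\chi\big(\tfrac12\widetilde\Lambda-k\big)w_k,\qquad R=(\p_t^2+P)T .
\eeq
The sum is finite, $T$ is a polynomial in $\ep$, and $T-\theta\in V$.

\begin{lem}\label{lem:res}
If $|\ep|\le\sigma$, then $R=O^*(e^{-\Lambda})$ for $|x'|\le2r_0$.
\end{lem}
\pf
Near a point where $[\widetilde\Lambda/2]=K$ we have $T=W_{K-2}+\sum_{k=K-1}^K\chi(\frac12\widetilde\Lambda-k)w_k$. By \eqref{wk}, $(\p_t^2+P)W_{K-2}=Pw_{K-2}$. So $R$ involves only those $w_k$ with $\Lambda-7\le2k\le\Lambda+1$, and Proposition \ref{key} applies.
\qed

Fix $\gamma\in(0,1/10)$, on which the constants may now depend, and let
$$
V^\sigma=\{\psi\in V:\ \psi=0\text{ where }\delta_0\le(1+\gamma)\sigma\}.
$$
We consider two cases:
$$
{\rm(R)}\quad X=V,\ \ \sigma/2\le\ep\le\sigma;\qquad\qquad{\rm(C)}\quad X=V^\sigma,\ \ \ep\in\C,\ |\ep|\le\sigma .
$$

\begin{lem}\label{lem:agmon}
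In both cases, for small $\sigma$, the form $a_\ep$ is bounded on $X$ and satisfies $\re a_\ep(\psi,\bar\psi)\ge c\|\psi\|_\sigma^2$. The solutions $y,p_X\in X$ of
$$
a_\ep(T+y,\psi)=0,\qquad a_\ep(p_X,\psi)=\int F\psi\qquad\text{for all }\psi\in X
$$
satisfy, for $f=y$ and for $f=p_X$,
\beq\label{weighted}
\|f\|_\sigma^2+\int_{|x'|<2r_0}\Lambda^{-C}e^{2\Lambda}\big(|f|^2+|\nabla'f|^2+|\p_tf|^2\big)dx'dt\le C .
\eeq
In case {\rm(C)} they are holomorphic in $|\ep|<\sigma$.
\end{lem}

\subsection{Proof of Lemma \ref{lem:agmon}}

In both cases, on the part of the cylinder where functions in $X$ are supported,
\beq\label{delta}
c\vr^2\le\re\delta\le|\delta|\le C\vr^2,\qquad\frac{\re\delta}{|\delta|^2}\ge\frac1{\sigma+\delta_0}.
\eeq
In case (C) the last inequality holds because inversion maps the disc $|\delta-\delta_0|\le\sigma$ onto a disc whose leftmost point is $1/(\sigma+\delta_0)$.

Let $\vp=\omega(\Lambda)$, extended by zero outside the cylinder. We first choose $\kappa$ large. We then choose $\Lambda_0\ge2\kappa$ large, so that in particular $\vp=0$ for $|x'|\ge r_0$. For $\psi\in X$ and $z=e^\vp\psi$ we claim that
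\beq\label{coercive}
\re a_\ep(\psi,e^{2\vp}\bar\psi)\ge c\,\mathcal N(z)^2,
\eeq
where
$$
\mathcal N(z)^2=\int_{|x'|<2r_0}\vr\big(\vr^2|\nabla'z|^2+\vr^{-2}|\p_tz|^2\big)dx'dt+\int_{\Omega_0\setminus\{|x'|<2r_0\}}|\nabla z|^2 .
$$

The complement of $\{\Lambda>\Lambda_0\}$ stays at a fixed distance from $\{x'=0\}$ when $\sigma$ is small. There $\vp=0$ and $a_\ep$ is a small perturbation of $a_0$, so the inequality holds pointwise.

On $\{\Lambda>\Lambda_0\}$ we use \eqref{delta} and $\sigma+\delta_0\le(1+C/\Lambda)(\sigma+Q)$. For large $\kappa$ they give
\beq\label{gradphi}
|\nabla\vp|\le\beta\pi\frac{\re\delta}{|\delta|^2},\qquad\beta=1-\frac{\kappa}{2\Lambda}.
\eeq
The first two terms of \eqref{density} add up to
$$
\delta\big(|\nabla'z|^2-|\nabla\vp|^2|z|^2+2i\im(\bar z\,\nabla\vp\cdot\nabla'z)\big)+\delta^{-1}|\p_tz|^2 .
$$
We estimate the mixed term by
$$
2|\im\delta||\nabla\vp||z||\nabla'z|\le\beta\re\delta\,|\nabla'z|^2+\frac{|\im\delta|^2}{\beta\re\delta}|\nabla\vp|^2|z|^2 .
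$$
By \eqref{gradphi}, the real part of the sum is then at least
$$
(1-\beta)\re\delta\,|\nabla'z|^2+\frac{\re\delta}{|\delta|^2}\big(|\p_tz|^2-\beta\pi^2|z|^2\big).
$$
Since $\pi^2\int_0^1|z|^2dt\le\int_0^1|\p_tz|^2dt$, its integral in $t$ is at least
$$
c\kappa\vr\int_0^1\big(\vr^2|\nabla'z|^2+\vr^{-2}|\p_tz|^2\big)dt .
$$
Since $|b|\le C\vr$ and $|\nabla\vp|\le C\vr^{-2}$, the remaining terms of \eqref{density} contribute at most the same expression with $c\kappa$ replaced by a constant independent of $\kappa$. This proves \eqref{coercive} for large $\kappa$.

With $\vp$ replaced by $0$, the same computation applies with $\beta=0$. The terms containing $b$ are then absorbed because $\vr\le C/\Lambda_0$. This gives $\re a_\ep(\psi,\bar\psi)\ge c\|\psi\|_\sigma^2$, and boundedness is clear from \eqref{delta}. The Lax--Milgram theorem yields existence, uniqueness and holomorphic dependence on $\ep$.

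Now take $z=e^\vp y$ and $\chi_1=\chi(2-|x'|/r_0)$. By \eqref{green},
$$
a_\ep(y,e^\vp\bar z)=\int\delta^{-1}R\,\chi_1e^\vp\bar z\,dx'dt-a_\ep\big(T,(1-\chi_1)\bar z\big).
$$
Since $e^{\vp-\Lambda}\le C\Lambda^{-\kappa}$, Lemma \ref{lem:res} bounds the first term by $C\mathcal N(z)$ when $\kappa$ is large. The second term is an integral over a fixed bounded set away from $\{x'=0\}$, on which $T$ is bounded in $C^1$. By the Poincar\'e inequality it is also at most $C\mathcal N(z)$. Hence $\mathcal N(e^\vp y)\le C$. In the same way $\mathcal N(e^\vp p_X)\le C$, because $|\int F\bar z|\le C\mathcal N(z)$. As $e^\vp\ge c\Lambda^{-\kappa}e^\Lambda$, we obtain \eqref{weighted}.
\qed

\subsection{Proof of Proposition \ref{mainprop}}

Take $\sigma=\ep$ and $\Lambda=\Phi=\Phi_\ep$ in case (R), so that $v=T+y$ and $p=p_X$. Fix $x_0\in\overline{G_{r_0}}$ and $K=[\Phi(x_0')/2]$. For small $c$, the function $\Phi$ varies by at most $1$ in the box $\{|x'-x_0'|<c\delta(x_0')\}$. In this box $T-W_K$ consists of boundedly many terms with $\Phi-C\le2k\le\Phi+2$. By Proposition \ref{key} and \eqref{weighted}, the $L^2$ norms of $v-W_K$ and $p$ in the box are $O^*(e^{-\Phi(x_0')})$.

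Both functions vanish on the top and the bottom of the box. Moreover $\Delta p=0$, and
$$
\Delta(v-W_K)=-\delta^{-2}Pw_K
$$
is $O^*(e^{-\Phi})$ together with each of its derivatives. After dilation by $1/\delta(x_0')$, the box has height about $1$ and a uniformly smooth top and bottom. Local estimates for the Laplacian up to the boundary complete the proof, since powers of $\delta$ are absorbed in $O^*$.
\qed

\section{Dependence of the singular function on the distance}\label{sec:dep}

Let $\Kc$ be the closure of $\widehat\Omega\cap\{|x|<R\}$, for a fixed large $R$.

\begin{prop}\label{gevrey}
There are numbers $A_k,B_k,M_k$ and smooth functions $v_k,p_k$ with the following property. For every $\beta\in(0,\Theta)$ and every $j$ there is $C$ such that, for all $N\ge1$ and all small $\ep$,
\begin{align}
\Big|M-\sum_{k<N}M_k\ep^k\Big|+\sqrt\ep\,\Big|E-\sum_{k<N}(A_k\ell(\ep)+B_k)\ep^k\Big|&\le C(2N)!\Big(\frac{\ep}{\beta^2}\Big)^N,\label{gev1}\\
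\Big\|v-\sum_{k<N}\ep^kv_k\Big\|_{C^j(\Kc)}+\Big\|p-\sum_{k<N}\ep^kp_k\Big\|_{C^j(\Kc)}&\le C(2N)!\Big(\frac{4\ep}{\beta^2}\Big)^N.\label{gev2}
\end{align}
\end{prop}

The idea is to approximate these quantities by holomorphic functions on shrinking discs $|\ep|<\sigma$. Put
$$
\mu=\frac\pi{\sqrt\lambda}\arctan\frac1{\sqrt{1+4\gamma}},\qquad m=\frac{\mu}{\sqrt\sigma},\qquad q=\frac{1+2\gamma}{1+3\gamma},\qquad\Lambda=\min(\Phi_\sigma,m).
$$
Note that $2\mu\to\Theta$ and $q\to1$ as $\gamma\to0$. By \eqref{arctan}, $\Phi_\sigma\ge m$ on
$$
\Sigma_\sigma=\{x'\in\C^n:\ Q(x^\sharp)\le(1+4\gamma)\sigma\}.
$$

Denote by $T^\sigma,R^\sigma,y^\sigma,p^\sigma$ the functions of case (C). For small $\sigma$ we have $\widetilde\Lambda=m$ on the real set $\{\delta_0\le(1+3\gamma)\sigma\}$. There
\beq\label{core}
T^\sigma=t+\sum_{k\ge1}\chi(\tfrac m2-k)w_k .
\eeq
This expression is holomorphic in $x'$. By Proposition \ref{key}, the corresponding $R^\sigma$ is $O^*(e^{-m})$ on all of $\Sigma_\sigma$.

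Let $\zeta(x')$ be a smooth cutoff which equals $1$ on $\{\delta_0\le(1+\frac32\gamma)\sigma\}$, is supported in $\{\delta_0<(1+2\gamma)\sigma\}$, and satisfies $|\p^\alpha\zeta|\le C\sigma^{-|\alpha|/2}$. Define
\begin{gather*}
v^\sigma=T^\sigma+y^\sigma,\qquad\tilde v^\sigma=T^\sigma+(1-\zeta)y^\sigma,\qquad\tilde p^\sigma=(1-\zeta)p^\sigma,\\
M^\sigma=\int Fv^\sigma,\qquad E^\sigma=a_\ep(v^\sigma,v^\sigma).
\end{gather*}
The last quantity is defined for $0<\ep<\sigma$. All the others are holomorphic in $|\ep|<\sigma$.

\begin{lem}\label{lem:compare}
We have $E^\sigma=A^\sigma\ell+B^\sigma$ with unique bounded holomorphic functions $A^\sigma,B^\sigma$ on $|\ep|<\sigma$. Let $\sigma'=q\sigma$. For $|\ep|<\sigma'$,
\begin{align}
|M^{\sigma'}-M^\sigma|+|A^{\sigma'}-A^\sigma|+|B^{\sigma'}-B^\sigma|&=O^*(e^{-2m}),\label{c1}\\
\|\tilde v^{\sigma'}-\tilde v^\sigma\|_{C^j(\Kc)}+\|\tilde p^{\sigma'}-\tilde p^\sigma\|_{C^j(\Kc)}&\le Ce^{-(1-2\gamma)m}.\label{c2}
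\end{align}
For $\sigma/2\le\ep<\sigma$,
\begin{align}
|M-M^\sigma|+|E-E^\sigma|&=O^*(e^{-2m}),\label{c3}\\
\|v-\tilde v^\sigma\|_{C^j(\Kc)}+\|p-\tilde p^\sigma\|_{C^j(\Kc)}&\le Ce^{-(1-2\gamma)m}.\label{c4}
\end{align}
\end{lem}

The factor $2$ in \eqref{c1} and \eqref{c3} comes from a duality argument, as in the Aubin--Nitsche lemma. It is what makes \eqref{U} accurate enough to be inserted in \eqref{asymp}.

\subsection{Proof of Lemma \ref{lem:compare}}

\emph{Step 1: the functions.} We treat two situations together:
\begin{itemize}
\item[(a)] $(v',p')=(v^{\sigma'},p^{\sigma'})$ and $|\ep|<\sigma'$;
\item[(b)] $(v',p')=(v,p)$ and $\sigma/2\le\ep<\sigma$.
\end{itemize}
In (b) we write $v=T^\sigma+y$ and use case (R) of Lemma \ref{lem:agmon} with the present $\Lambda$. Let $z=v'-v^\sigma$.

Since $(1+2\gamma)\sigma=(1+3\gamma)\sigma'$, formula \eqref{core} holds on the support of $\zeta$ for both $\sigma$ and $\sigma'$. So on this set $T^{\sigma'}-T^\sigma$ involves only those $w_k$ with $m-2\le2k\le\mu/\sqrt{\sigma'}$. By Proposition \ref{key}, applied with $\sigma'$, this combination and its derivatives are $O^*(e^{-m})$ on $\Sigma_{\sigma'}$. By \eqref{weighted}, all the functions $y$ and $p$ that occur are $O^*(e^{-m})$ in $H^1$ on the support of $\zeta$. Hence
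$$
\|\zeta z\|_\sigma=O^*(e^{-m}).
$$
Next, $(1-\zeta)z\in V^\sigma$, and $a_\ep(z,\psi)=0$ for all $\psi\in V^\sigma$. Coercivity gives $\|(1-\zeta)z\|_\sigma\le C\|\zeta z\|_\sigma$. Thus $\|z\|_\sigma=O^*(e^{-m})$, and in the same way $\|p'-p^\sigma\|_\sigma=O^*(e^{-m})$. It follows that the differences in \eqref{c2} and \eqref{c4} are $O^*(e^{-m})$ in $L^2(\Kc)$.

On $\{\delta_0>(1+\gamma)\sigma\}$ the equations for $y^\sigma$ and $p^\sigma$ are uniformly strongly elliptic after $x'$ is rescaled by $\vr^2$. The support of $1-\zeta$ is at distance at least $c\sqrt\sigma$ from $\{\delta_0=(1+\gamma)\sigma\}$. So local elliptic estimates and Proposition \ref{key} bound $\tilde v^\sigma$ and $\tilde p^\sigma$ in $C^J(\Kc)$ by $C\sigma^{-C}$, for each $J$. The same is true of $v$ and $p$ in situation (b). For large $J$ we have the interpolation inequality
$$
\|f\|_{C^j(\Kc)}\le C\|f\|_{L^2(\Kc)}^{1-\gamma}\|f\|_{C^J(\Kc)}^{\gamma},
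$$
and \eqref{c2} and \eqref{c4} follow.

\emph{Step 2: duality.} In both situations
$$
\int Fz=\int F(1-\zeta)z=a_\ep\big(p^\sigma,(1-\zeta)z\big)=-a_\ep(p^\sigma,\zeta z)=O^*(e^{-2m}),
$$
since both arguments in the last form are $O^*(e^{-m})$ on the support of $\zeta$. This proves the estimates for $M$. In situation (b) we also have $E^\sigma-E=a_\ep(z,z)=O^*(e^{-2m})$, which completes the proof of \eqref{c3}.

\emph{Step 3: the term $\ell$.} Let $G(x',\ep)$ be bounded and holomorphic for $x'$ in the interior of $\Sigma_\sigma$ and $|\ep|<\sigma$. We claim that
\beq\label{Gint}
\int_{\delta_0<(1+\gamma)\sigma}\frac{G(x',\ep)}{\ep+\delta_0(x')}\,dx'=A(\ep)\ell(\ep)+B(\ep)\qquad(0<\ep<\sigma),
\eeq
where $A$ and $B$ are holomorphic in $|\ep|<\sigma$ and bounded by $C\sigma^{-C}\sup|G|$.

By the analytic Morse lemma there is a change of variables $x'=\Upsilon(\xi)$ with $\delta_0=\xi\cdot\xi$ and $\Upsilon_i=\xi_i/\sqrt{\lambda_i}+O(|\xi|^2)$. With $s_1=(1+\gamma)\sigma$, the integral equals
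$$
\int_0^{s_1}\frac{s^{n/2-1}\widehat G(s,\ep)}{s+\ep}\,ds,\qquad\widehat G(s,\ep)=\frac12\int_{|\xi|=1}G\big(\Upsilon(\sqrt s\,\xi),\ep\big)\det\Upsilon'(\sqrt s\,\xi)\,dS(\xi).
$$
The function $\widehat G$ is even in $\sqrt s$, and hence holomorphic near the disc $|s|\le s_1$. Write
$$
\widehat G(s,\ep)=\widehat G(-\ep,\ep)+(s+\ep)\widehat G_1(s,\ep).
$$
By the maximum principle, $|\widehat G_1|\le C\sigma^{-1}\sup|G|$. It remains to consider $I_n=\int_0^{s_1}s^{n/2-1}(s+\ep)^{-1}ds$. We have
$$
I_1=\frac{\pi}{\sqrt\ep}-\frac2{\sqrt\ep}\arctan\sqrt{\frac\ep{s_1}},\qquad I_2=|\log\ep|+\log(s_1+\ep),\qquad I_{n+2}=\frac2ns_1^{n/2}-\ep I_n ,
$$
and the claim follows. The pair $(A,B)$ is unique because $\ell$ is not meromorphic at $0$.

\emph{Step 4: the energy.} On $\{\delta_0<(1+\gamma)\sigma\}$ we have $v^\sigma=T^\sigma$. By \eqref{density} and \eqref{core}, this set contributes to $E^\sigma$ an integral of the form \eqref{Gint}. The rest of $E^\sigma$ is bounded and holomorphic in $|\ep|<\sigma$. Thus $E^\sigma=A^\sigma\ell+B^\sigma$.

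Now consider situation (a) with $0<\ep<\sigma'$. Since $(1-\zeta)z\in V^\sigma\subset V^{\sigma'}$, formula \eqref{green} gives
\begin{align*}
E^{\sigma'}-E^\sigma&=a_\ep(z,v^{\sigma'}+v^\sigma)=a_\ep(\zeta z,v^{\sigma'}+v^\sigma)\\
&=-\int\delta^{-1}\zeta z\,(R^{\sigma'}+R^\sigma)\,dx'dt+a_\ep(\zeta z,y^{\sigma'}+y^\sigma).
\end{align*}
The set $\{\delta_0<(1+\gamma)\sigma'\}$ contributes an integral of the form \eqref{Gint}, with $\sigma'$ in place of $\sigma$ and
$$
G=-\int_0^1(T^{\sigma'}-T^\sigma)(R^{\sigma'}+R^\sigma)\,dt=O^*(e^{-2m})\quad\text{on }\Sigma_{\sigma'} .
$$
The remaining terms are integrals over a set where $|\delta|\ge\gamma\sigma'$. They are holomorphic in $|\ep|<\sigma'$, and each is a product of two factors of size $O^*(e^{-m})$. By uniqueness of the pair $(A,B)$ we obtain \eqref{c1}.
\qed

\subsection{Proof of Proposition \ref{gevrey}}

We use a standard argument from Gevrey asymptotics. Let $\sigma_i=q^i\sigma_0$ with $\sigma_0$ small. Suppose that $h_i$ is a bounded holomorphic function on $|\ep|<\sigma_i$ with values in a Banach space, and that for some $\nu>0$
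\beq\label{hi}
\|h_{i+1}-h_i\|\le Ce^{-\nu/\sqrt{\sigma_i}}\quad\text{on }|\ep|<\sigma_{i+1}.
\eeq
By Cauchy's estimates, the $k$-th Taylor coefficient of $h_i$ converges to a limit $c_k$ as $i\to\infty$.

Given a small $\ep>0$, choose $J$ with $\sigma_{J+2}<\ep\le\sigma_{J+1}$. The difference $h_J(\ep)-\sum_{k<N}c_k\ep^k$ is the sum of the Taylor remainders of $h_0$ and of $h_{i+1}-h_i$ for $i<J$, minus the Taylor polynomials of $h_{i+1}-h_i$ for $i\ge J$. Cauchy's estimates bound its norm by
$$
C\Big(\frac\ep{\sigma_0}\Big)^N+C\sum_{i\ge0}e^{-\nu/\sqrt{\sigma_i}}\Big(\frac{\ep}{\sigma_{i+2}}\Big)^N .
$$
We apply $e^{-s}\le(2N)!\,s^{-2N}$ with $s=q\nu/\sqrt{\sigma_i}$, and sum the remaining factors $e^{-(1-q)\nu/\sqrt{\sigma_i}}$. This gives
\beq\label{abstract}
\Big\|h_J(\ep)-\sum_{k<N}c_k\ep^k\Big\|\le C(2N)!\Big(\frac{\ep}{q^4\nu^2}\Big)^N .
\eeq
The right-hand side also dominates $e^{-\nu/\sqrt{\sigma_J}}\le e^{-q\nu/\sqrt\ep}$.

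By Lemma \ref{lem:compare}, the hypothesis \eqref{hi} holds for $M^{\sigma_i},A^{\sigma_i},B^{\sigma_i}$ with $\nu=2(1-\gamma)\mu$. It holds for $\tilde v^{\sigma_i},\tilde p^{\sigma_i}$ in $C^j(\Kc)$ with $\nu=(1-2\gamma)\mu$. Since $\sigma_J/2\le\ep<\sigma_J$, we can combine \eqref{abstract} with \eqref{c3} and \eqref{c4}. Using $\ell(\ep)\le C\ep^{-1/2}$ and taking $\gamma$ small, we obtain \eqref{gev1} and \eqref{gev2}. The coefficients do not depend on $\gamma$, $\sigma_0$, $j$ or $\Kc$, by the uniqueness of asymptotic expansions.
\qed

\section{Proofs of Theorems \ref{main}, \ref{sharp} and \ref{main2}}\label{sec:proof}

\noindent{\sl Proof of Theorem \ref{main}}. By \eqref{dec}, in the narrow region
$$
u-C_1-UW_K=U(v-W_K)+p .
$$
Since $|U|\le C$, the theorem follows from Proposition \ref{mainprop}.
\qed

\noindent{\sl Proof of Theorem \ref{main2}}. For $N=[\Theta/(2\sqrt\ep)]$, Stirling's formula gives
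$$
(2N)!\,(\ep/\beta^2)^N\le C\sqrt N\,e^{-2N}(\Theta/\beta)^{2N}.
$$
If $\beta$ is close to $\Theta$, it follows from \eqref{gev1} that $M$ and $E$ differ from their truncated series by $O(e^{-(1-\eta)\Theta/\sqrt\ep})$. Since $U=M/E$, $E\ge c$ and $|U|\le C$, we obtain \eqref{U}. The second assertion of (i) follows because $\eta$ is arbitrary, $\Phi_\ep\le\Theta/\sqrt\ep$, and $|\nabla^jW_K|\le C\ep^{-C}$ by Proposition \ref{key}.

For (ii), put $g_0=p_0+\chi_\infty H$ and $g_k=p_k$ for $k\ge1$. We use \eqref{dec} and apply \eqref{gev2} in the same way with $N=[\Theta/(4\sqrt\ep)]$. Passing from derivatives on $\widehat\Omega$ to derivatives on $\Omega_\ep$ costs only a power of $\ep^{-1}$.
\qed

\noindent{\sl Proof of Theorem \ref{sharp}}. \emph{Step 1: a subsolution.} Let $\Phi=\Phi_\ep$. For $\kappa>0$ put
$$
\phi(s)=s^{-\kappa}e^{-s},\qquad S(s,t)=\phi(s)\Big(\sin\pi t-\frac{2\kappa}s\,t(1-t)\Big).
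$$
Recall that $t(1-t)\le\sin\pi t$ on $[0,1]$. For $s\ge s_0(\kappa)$ we have
$$
\tfrac12\phi\sin\pi t\le S\le\phi\sin\pi t,\qquad\p_sS\le0,
$$
and all derivatives of $S$ of order at most two are bounded by $2\pi^2\phi$. Moreover,
$$
\p_t^2S+\pi^2\p_s^2S=\phi\Big(\frac{4\kappa}s+\frac{2\pi^2\kappa}{s}\big(\sin\pi t-t(1-t)\big)+O_\kappa(s^{-2})\Big)\ge\frac{3\kappa}{s}\,\phi .
$$
By Lemma \ref{lem:Phi},
$$
\delta^2|\nabla\Phi|^2=\pi^2+O(1/\Phi),\qquad\delta^2\Delta\Phi\le C/\Phi .
$$
Also $|b|\le C/\Phi$ and $\delta\le C/\Phi^2$. So \eqref{P} gives, in the sense of distributions and wherever $\Phi\ge s_0(\kappa)$,
$$
(\p_t^2+P)\,S(\Phi(x'),t)\ge(3\kappa-C)\,\phi(\Phi)/\Phi,
$$
with $C$ independent of $\kappa$. Fix $\kappa\ge C/3$, and then $r_1<r_0$ such that $\Phi\ge s_0(\kappa)$ for $|x'|\le r_1$ and small $\ep$. Then $S(\Phi,t)$ is subharmonic in $G_{r_1}$ and vanishes at $t=0,1$.

Suppose that we find $H=H_0+s_\ep H_1$ such that, with $c$ independent of $\ep$,
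\beq\label{goal}
U=0\quad\text{and}\quad p\ge c\sin\pi t\ \text{ on }\{|x'|=r_1\}.
\eeq
The maximum principle then gives $u-C_1=p\ge c\,\phi(\Phi)\sin\pi t$ in $G_{r_1}$. Taking the derivative in $x_d$ at $t=0,1$ proves the theorem.

\emph{Step 2: choice of $H$.} Let $V_0$ be the closure of $\bigcup_\sigma V^\sigma$ in the norm given by $a_0$. By construction, $p_0$ and $v_0$ are the limits of $p^\sigma$ and $v^\sigma$ at $\ep=0$. Hence $p_0=p_0[H]$ is the solution in $V_0$ of $a_0(p_0,\psi)=\int F\psi$. The function $v_0$ is harmonic in $\Omega_0$, has boundary values $0$ and $1$, and has finite Dirichlet integral near infinity. Finally $M_0[H]=\int Fv_0$.

Let $G\subset\Omega_0$ be the region $G_{r_0}$ for $\ep=0$. Choose a nonzero $F_*\ge0$ in $C_c^\infty(\Omega_0\setminus\overline G)$, and let $p_*\in V_0$ solve $a_0(p_*,\psi)=\int F_*\psi$. Testing with the negative part of $p_*$ and using the strong maximum principle, we get $p_*>0$ in $\Omega_0$. By Hopf's lemma, $p_*\ge c\sin\pi t$ on $\{|x'|=r_1\}$.

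We claim that $(p_*,0)$ lies in the closure, in $L^2(G)\times\R$, of the pairs $(p_0[H],M_0[H])$ with $H$ a harmonic polynomial. Suppose that $(f,\alpha)$ is orthogonal to all these pairs. Let $y\in V_0$ solve $a_0(y,\psi)=\int_Gf\psi$, and put $\tilde y=y+\alpha v_0$. For every harmonic polynomial $H$,
$$
0=\int F\tilde y=\int_{|x|=2R_0}\big(\tilde y\,\p_rH-H\,\p_r\tilde y\big).
$$
In $\{|x|>R_0\}$ the function $\tilde y$ is a constant plus a series of decaying spherical harmonics. The identity shows that every term of the series vanishes. So $\tilde y$ is constant near infinity, and hence in the connected set $\Omega_0\setminus\overline G$. Its boundary values are $0$ on $\p D_1$ and $\alpha$ on $\p D_2^0$. Therefore $\alpha=0$ and $y=0$ in $\Omega_0\setminus\overline G$, and
$$
\int_Gfp_*=a_0(y,p_*)=\int F_*y=0 .
$$
This proves the claim. The case $f=0$ of the same argument shows that $M_0[H_1]\ne0$ for some harmonic polynomial $H_1$.

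After subtracting a small multiple of $H_1$, we obtain a harmonic polynomial $H_0$ with $M_0[H_0]=0$ and with $p_0[H_0]$ as close to $p_*$ in $L^2(G)$ as we wish. Both functions are harmonic in $G$ and vanish on its top and bottom, so they are also close in $C^1$ on $\{|x'|=r_1\}$. We may thus assume that $p_0[H_0]\ge c\sin\pi t$ there.

Put $s_\ep=-M[H_0]/M[H_1]$. Then $U=0$ for $H=H_0+s_\ep H_1$. By Proposition \ref{gevrey}, $s_\ep\to0$ and $p\to p_0[H_0]$ in $C^1(\Kc)$. This gives \eqref{goal}.
\qed

\begin{rem}\label{smooth}
{\rm The estimate of $v-W_K$ in Proposition \ref{mainprop} is false for $C^\infty$ boundaries. Start from an analytic configuration, and shrink $D_2$ slightly so that $f_2$ becomes $f_2+\exp(-|x'|^{-1/4})$ near $0$. Let $\hat v$ be the new singular function. The values of $W_K$ at $x'=0$ do not change.

The difference $v-\hat v$ is bounded and harmonic in the original region $G_{r_0}$. It vanishes on the bottom and is nonnegative on the top. On the part $\ep\le|x'|\le2\ep$ of the top it is at least $c\exp(-\ep^{-1/4})$, by Hopf's lemma for $1-\hat v$ after dilation by $1/\ep$. By \cite{LLBY}, the lateral boundary values contribute $O(e^{-c/\sqrt\ep})$ at $x'=0$. Hence
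$$
(v-\hat v)(0,\ep/2)\ge c\exp(-\ep^{-1/4}),
$$
and $\hat v-W_K$ is not $O(e^{-c/\sqrt\ep})$ at this point for any $c>0$.}
\end{rem}

\end{document}
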